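# Resonances and residual correlations of interacting bosons in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Bose–Hubbard ring of $L$ sites threaded by a magnetic flux. For prime $L\ge 41$ and almost every interaction strength and flux, we prove that the spectrum has no resonances up to an order exponentially large in $L$. We deduce that, at fixed density and any positive temperature, the mixing indicator of Jona-Lasinio and Presilla vanishes along these sizes at the optimal rate $1/L$. Its oscillating part is exponentially small, while for free bosons it is at least of order $1/L$. At zero temperature we prove that the indicator vanishes in the Mott regime.

---

A classical system is called mixing when its equilibrium time correlations factorize at long times. Finitely many quantum particles in a box cannot behave in this way, because their correlations are quasi-periodic. One can still ask whether the residual correlations disappear as the system grows at fixed density, and whether the interaction helps.

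Jona-Lasinio and Presilla [1] posed this question for interacting bosons on a ring. They introduced an indicator $\kappa$ of the residual correlations and computed it for up to seven particles. From a comparison with mean-field Lyapunov exponents they inferred that $\kappa$ tends to zero in the thermodynamic limit.

The rigorous bounds obtained since then are conditional. Alhambra, Riddell and García-Pintos [2] proved late-time factorization for translation-invariant systems under two hypotheses: the state is clustering, and neither the levels nor their differences are degenerate. The spectral hypothesis also underlies the standard theorems on equilibration [3] and thermalization [4,5]. It has been proved, and recently extended to resonances of all orders, when the couplings vary independently from site to site [6,7].

With translation invariance, on which the factorization argument depends, the absence of degenerate differences has remained a conjecture [4,5]. Simplicity of the spectrum is known for generic qubit chains [8] and free fermions [9] of prime length. Shiraishi's recent thermalization theorem [10] removes the resonances by adding a site-dependent perturbation that vanishes with the size. As for clustering, it is a classical result for spin chains [11], but the results known to us for bosons are perturbative, for instance in the inverse temperature [12].

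In this paper we prove both hypotheses for the model of [1], with no added term and no smallness condition on the coupling. To our knowledge this is the first proof of the non-resonance condition for a translation-invariant short-range many-body Hamiltonian on arbitrarily large lattices.

We consider $N$ bosons on the ring $\mathbb Z_L$, with

$$
H=-\beta\sum_j\left(e^{i\theta}a_{j+1}^\dagger a_j+e^{-i\theta}a_j^\dagger a_{j+1}\right)+\gamma\sum_j a_j^\dagger a_j^\dagger a_ja_j . \tag{1}
$$

Here $\beta,\gamma>0$, and the total flux phase $\Phi=L\theta$ is fixed. The Hilbert space has dimension $D=\binom{N+L-1}{N}$, and $\langle\cdot\rangle$ is the canonical average at inverse temperature $\tau=1/k_BT$. A *local observable* is a Hermitian, number-conserving polynomial in finitely many $a_j,a_j^\dagger$. The example used in [1] is the bond operator $a_{j+1}^\dagger a_j+a_j^\dagger a_{j+1}$.

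With a bar denoting the infinite-time average, the indicator is defined by

$$
\Gamma(t)=\langle A(t)B\rangle-\langle A\rangle\langle B\rangle,\qquad
\kappa_{AB}^2=\overline{|\Gamma|^2}=|\overline\Gamma|^2+(\kappa^{\rm osc}_{AB})^2 , \tag{2}
$$

where $\kappa^{\rm osc}_{AB}$ is the root-mean-square oscillation of $\Gamma$ about its mean. The thermodynamic limit is $L\to\infty$ with $N/L\to\rho\in(0,\infty)$. Positive constants $c,C$ are independent of $L$.

We call the parameters *generic* if $e^{i\Phi}$ and $\gamma/\beta$ are algebraically independent over $\mathbb Q$. This condition does not involve $L$ or $N$, and it holds for almost every pair. By the Lindemann–Weierstrass theorem, $\Phi=1$, $\gamma/\beta=e$ is an explicit example. Our results are the following.

**(I)** *Let $L\ge41$ be prime, $N\ge3$, and the parameters generic. The spectrum of $H$ is simple. If $\sum_a c_aE_a=0$ with rational $c_a$, then $c_a$ depends only on the total momentum of the level $a$. In particular, for every $k<\lfloor D/L\rfloor$, two sums of $k$ levels are equal only if they consist of the same levels.*

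**(II)** *For generic parameters, any $T>0$, any local observables $A,B$ and all large primes $L$,*

$$
\kappa_{AB}\le C/L,\qquad \kappa_{AB}^{\rm osc}\le e^{-cL}. \tag{3}
$$

*For the bond operator one also has $\kappa_{AA}\ge c/L$, except possibly at a discrete set of temperatures. At $\gamma=0$ the same operator has $\kappa^{\rm osc}_{AA}\ge c/L$.*

**(III)** *At $T=0$, for generic parameters, large primes $L$ and quadratic local observables,*

$$
\kappa_{AB}^2\le \frac{C}{L\,(E_1-E_0)} . \tag{4}
$$

*In particular $\kappa_{AB}=O(L^{-1/2})$ when $N/L$ is a fixed integer and $\gamma/\beta$ is large.*

We begin with (I). We shall show that analytic continuation in the flux realizes every permutation of the levels that preserves their momenta. The linking of levels by complex branch points goes back to Bender and Wu [13], and the combination of a prime length with a flux is taken from [9].

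Set $\beta=1$, $\lambda=\gamma/L$, $\zeta=e^{2\pi i/L}$ and $a_j=L^{-1/2}\sum_k\zeta^{-jk}b_k$. Then

$$
H=H_0+\lambda V,\qquad V=\sum_{k_1+k_2=k_3+k_4}b_{k_1}^\dagger b_{k_2}^\dagger b_{k_3}b_{k_4}, \tag{5}
$$

with momenta in $\mathbb Z_L$. The eigenvectors of $H_0$ are labelled by occupation vectors $n=(n_k)$. They fall into sectors according to $K=\sum_k kn_k$. Writing $z(n)=\sum_k n_k\zeta^k$ and $|n|^2=\sum_k n_k^2$, the free energies and the diagonal of $V$ are

$$
\varepsilon_n(\theta)=-e^{i\theta}z(n)-e^{-i\theta}\,\overline{z(n)},\qquad V_{nn}=2N^2-N-|n|^2 . \tag{6}
$$

The off-diagonal terms of $V$ are *two-body moves*, which replace a pair of momenta by a disjoint pair with the same sum.

Since $L$ is prime, the only rational relation among the powers of $\zeta$ is $\sum_k\zeta^k=0$. Thus $z$ is injective on rational vectors with a given sum. It follows that the $\varepsilon_n(\theta)$ are distinct for $\operatorname{Im}\theta>0$. On any compact rectangle in that half plane, and for small $\lambda>0$, the eigenvalues of $H$ are therefore analytic functions $E_n=\varepsilon_n+O(\lambda)$.

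Let $G$ be the Galois group of the characteristic polynomial over $\overline{\mathbb Q}(e^{i\theta},\lambda)$, where $e^{i\theta}$ and $\lambda$ are regarded as indeterminates. It permutes the labels within each sector. Continuation of the $E_n$ around a loop in $\theta$ gives an element of $G$.

A *triple* is a multiset of three momenta, identified with its occupation vector. A *collision* is a vector $m=U'-U$, where $U,U'$ are triples with disjoint supports and equal total momentum. The main step is the following statement.

**(∗)** *Suppose two labels $n$ and $n+m$ differ by a collision, and $\Delta=|n+m|^2-|n|^2\neq0$. Then $G$ contains a permutation that exchanges them and is a product of disjoint transpositions $(\nu,\nu+m)$, all with $m\cdot\nu=m\cdot n$.*

To prove it, choose a real $\theta_0$ with $\operatorname{Re}[e^{i\theta_0}z(m)]=0$, so that the two free levels cross. Any other vector $m'$ that conserves $H_0(\theta_0)$ has $z(m')/z(m)$ real.

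No two-body move conserves $H_0(\theta_0)$. Indeed, a move $m'$ between pairs of total momentum $P$ is symmetric under $k\mapsto P-k$, so $z(m')=\zeta^P\overline{z(m')}$. If $z(m')/z(m)$ were real, $z(m)$ would obey the same identity. By injectivity $m$ would be symmetric, and so would $U$ and $U'$. But a symmetric triple contains the unique fixed point $P/2$, which contradicts disjointness.

Call a *cluster* a maximal set of labels in one sector with the same energy $\varepsilon$ at $\theta_0$. Let $\mathcal P$ be its projector, and put

$$
R=\mathcal PV\,\frac{1-\mathcal P}{\varepsilon-H_0(\theta_0)}\,V\mathcal P .
$$

We claim that $R_{\nu+m,\nu}\ne0$ whenever $\nu$ and $\nu+m$ are labels. On-shell amplitudes of this kind are a familiar obstruction to integrability [14].

Let $V'$ be the off-diagonal part of $V$. Let $S$ be obtained by dividing each term of $V'$ by the energy of the annihilated pair minus that of the created pair. As the two labels have equal energy,

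$$
R_{\nu+m,\nu}=\tfrac12\langle\nu+m|[V',S]|\nu\rangle .
$$

After normal ordering, the uncontracted terms cancel, and the doubly contracted ones move at most two particles. In a singly contracted term two particles of $U$ collide, and one of the products then collides with the third. The two orders in the commutator contribute equally, because the two energy denominators are opposite.

Write $u_i$ and $v_j$ for the values of $e^{i\theta_0}\zeta^k$ on $U$ and $U'$. Put $Q=u_1u_2u_3=v_1v_2v_3$ and $\epsilon(u)=-u-u^{-1}$. Then $R_{\nu+m,\nu}$ is a positive multiple of $\sum_{i,j}\Omega_{ij}^{-1}$, where, with $\{a,b,i\}=\{1,2,3\}$,

$$
\Omega_{ij}=\epsilon(u_a)+\epsilon(u_b)-\epsilon(v_j)-\epsilon(u_au_b/v_j)
=\frac{(v_j-u_a)(v_j-u_b)(u_i+Q)}{v_jQ}. \tag{7}
$$

These denominators are nonzero, since no two-body move conserves the energy.

Let $f(X)=\prod_i(X-u_i)$, $g(X)=\prod_j(X-v_j)$ and $w=\sum v_j-\sum u_i=e^{i\theta_0}z(m)\ne0$. Conservation of energy gives $f(X)-g(X)=wX(X+Q)$. Substituting $f(v_j)=wv_j(v_j+Q)$ in (7), we find

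$$
\frac1{\Omega_{ij}}=\frac Qw\left(\frac1{u_i+Q}-\frac1{v_j+Q}\right).
$$

Since $f(-Q)=g(-Q)$ and $g'(-Q)-f'(-Q)=wQ$, the sum is

$$
\sum_{i,j}\frac1{\Omega_{ij}}=\frac{3Q^2}{f(-Q)}\neq0 , \tag{8}
$$

as claimed.

Now let $\theta=\theta_0+s$ with $s$ small and complex. By analytic perturbation theory [15], the eigenvalues issuing from a cluster are those of an analytic matrix

$$
h=\operatorname{diag}\big(\varepsilon_\nu(\theta)+\lambda V_{\nu\nu}\big)+\lambda^2R+O(\lambda^3+\lambda^2|s|). \tag{9}
$$

The first-order term is diagonal because a cluster contains no two-body move. For labels $\nu,\nu+m'$ of a cluster, the entries of the first term differ by

$$
d(m')\sin s-\lambda\Delta',\qquad \Delta'=|\nu+m'|^2-|\nu|^2, \tag{10}
$$

where $d(m')=2\operatorname{Im}[e^{i\theta_0}z(m')]\ne0$.

We put $\sin s=\lambda\Delta/d(m)+\lambda^2\xi$ and first keep $\xi$ bounded. The difference (10) is of order $\lambda$ unless $\Delta\,d(m')=\Delta'd(m)$, that is, unless $\Delta\,z(m')=\Delta'z(m)$. By injectivity this forces $m'=(\Delta'/\Delta)m$.

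The entries of $m$ are coprime, since otherwise $U$ and $U'$ would be of the form $\{k,k,k\}$ and $\{k',k',k'\}$ with $3k=3k'$. Hence $m'=jm$ with $j$ an integer satisfying $|\nu+jm|^2-|\nu|^2=j\Delta$. This quadratic equation has at most one root besides $j=0$.

Thus at order $\lambda$ the eigenvalues of every cluster separate into singletons and pairs. The singletons are analytic in $\xi$. For a pair $(\nu,\nu+jm)$ with $j\geq1$, a second reduction shows that the squared difference of the two eigenvalues is analytic in $\xi$ and equals

$$
\lambda^4\Big[\big(j\,d(m)\,\xi+r_\nu\big)^2+4|R_{\nu+jm,\nu}|^2+O(\lambda)\Big], \tag{11}
$$

with $r_\nu$ real. If $j\ge2$ the matrix element vanishes, because $R$ moves at most four particles, and the limiting polynomial has only a real zero. If $j=1$, then $m\cdot\nu=m\cdot n$, and by (8) the polynomial has two simple nonreal zeros.

Let $\xi_0$ be a zero for the pair $(n,n+m)$. Take a loop based at $\xi=iy_1$ that runs to $\xi_0$, circles it closely and returns, avoiding the zeros of all the limiting polynomials. For small $\lambda$, the argument principle shows that it exchanges the eigenvalues of exactly those pairs whose polynomial vanishes at $\xi_0$.

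It remains to identify the labels. Join the loop to the upper half plane of $\theta$ along $\xi=iy$, $y_1\le y\le y_2/\lambda^2$, with $y_1$ large and $y_2$ small, both independent of $\lambda$. On this segment the imaginary part of (10) is $\lambda^2y\,d(m')$, while the remaining terms of (9) are $O(\lambda^2)$. By Gershgorin's theorem each eigenvalue stays attached to its own diagonal entry. At the upper end it is therefore the function $E_\nu$ defined after (6). This proves (∗).

We next show that the pairs covered by (∗) connect each sector. Fix a configuration $r$ of $N-3$ spectators and any two triples $U,U'$ with the same total momentum $3k_0$. Put $F(X)=|r+X|^2$.

Consider the $3\times3$ array with entries $k_0+t\,x_iy_j$, where $x=(1,2,-3)$, $y=(1,1,-2)$ and $t\ne0$. Every row and column is a triple of momentum $3k_0$. The entries take six distinct values, and at most 36 choices of $t$ place one of them in $U\cup U'$. Since $L\geq41$, we can avoid these choices.

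Each row has $|X|^2=5$ and each column has $|X|^2=3$, whereas $r\cdot X$ has the same sum over rows as over columns. So $F$ is not constant on these six triples. Of the $L^2$ ordered triples of momentum $3k_0$, at most $36L$ meet the array or $U\cup U'$. Let $Y$ be one that does not, and let $X$ be a row or column with $F(X)\ne F(Y)$.

Then (∗) joins $r+X$ to $r+Y$, and it joins each of $r+U$, $r+U'$ to at least one of these two. Hence $r+U$ and $r+U'$ are connected. Repeatedly replacing two nonzero momenta $k,l$ by $0,k+l$, we connect every label of sector $K$ to

$$
n_*=(N-1)\delta_0+\delta_K ,
$$

where $\delta_k$ is the unit vector at $k$.

We can now determine $G$. Write $n\sim n'$ if $n=n'$ or if $G$ contains the single transposition $(n,n')$, acting trivially on all other labels of all sectors. This is a $G$-invariant equivalence relation. Let $\mathcal B$ be the class of $n_*$. An element of $G$ that sends one member of $\mathcal B$ into $\mathcal B$ preserves $\mathcal B$.

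Consider a collision with $U'=\{0,0,K\}$. The vector $m$ has its unique largest entry at $0$. Among labels $\nu=r+U'$, the product $m\cdot\nu$ is therefore maximal only for $r=(N-3)\delta_0$, that is, for $\nu=n_*$. So a permutation from (∗) that exchanges $n_*$ and $n_*-m$ is a single transposition.

In particular, choose a triple $U_\circ$ of distinct momenta with sum $K$, avoiding $0$ and $K$. Put $n_\circ=(N-3)\delta_0+U_\circ$. Since $|n_*|^2-|n_\circ|^2\ge4N-10>0$, we obtain $n_\circ\in\mathcal B$.

Let $\pi$ be any permutation furnished by (∗). If it fixes $n_*$, it preserves $\mathcal B$. Otherwise orient $m$ so that $\pi n_*=n_*-m$. Then $U'$ is contained in $n_*$, and there are two cases.

- If $U'=\{0,0,K\}$, then $\pi$ is a single transposition and preserves $\mathcal B$.
- If $U'=\{0,0,0\}$ and $K\ne0$, then $\pi$ fixes $n_\circ$, so again it preserves $\mathcal B$. Indeed, $n_\circ$ is not of the form $\nu+m$ in a transposed pair, because $m\cdot n_\circ\le3(N-3)<m\cdot n_*$. Nor is it of the form $\nu$, since containing $U$ would force $U=U_\circ$, and their momenta differ.

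By connectivity $\mathcal B$ is the whole sector. Hence *$G$ is the product of the full symmetric groups of all the momentum sectors.*

For generic parameters, evaluation embeds $\overline{\mathbb Q}(e^{i\theta},\lambda)$ in $\mathbb C$. The actual eigenvalues are therefore distinct and have the same Galois group. Apply a transposition $(a,b)$ within a sector to a relation $\sum c_aE_a=0$ and subtract. This gives $(c_a-c_b)(E_a-E_b)=0$, so $c_a=c_b$.

A nontrivial translation fixes one configuration of site occupations if $L$ divides $N$, and none otherwise. Every sector therefore has dimension at least $\lfloor D/L\rfloor$. A nontrivial equality between sums of $k$ levels must contain a whole sector on one side, so $k\ge\lfloor D/L\rfloor$. This completes the proof of (I).

At integer filling this range of $k$ is optimal. There the shift of all momenta by one preserves each sector, so the sum of $z(n)$ over a sector vanishes. Doubling all momenta maps sector 1 onto sector 2 and preserves $|n|^2$. By (6) these two sectors, each of dimension $\lfloor D/L\rfloor$, have equal traces.

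We turn to the equilibrium state. The following facts hold for any flux, any $\beta,\gamma,T>0$ and all large $L$, prime or not. Let $B_x$ be the translate of $B$, let $|x|$ be the distance on the ring, and let $p_a=e^{-\tau E_a}/Z_N$. Then

$$
|\langle AB_x\rangle-\langle A\rangle\langle B\rangle|\le C\big(e^{-c|x|}+L^{-1}\big), \tag{12}
$$

$$
\sum_a p_a^2\le e^{-cL}. \tag{13}
$$

Moreover $\langle A\rangle$ converges, together with its $\tau$-derivative, to an analytic function of $\tau$.

We use a continuous-time version of the quantum transfer matrix [16]. Expand $\Xi=\operatorname{Tr}e^{(\mu+i\varphi)\hat N-\tau H}$ in the hopping, with imaginary time rescaled to $[0,1]$. The history $\omega$ of a bond is a finite set of directed hops. It carries Lebesgue measure on the ordered times and counting measure on the directions. Write $|\omega|$ for the number of hops and $W(\omega)$ for the net number to the right.

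The histories of two adjacent bonds determine the jumps of the occupation $n(t)$ of the site between them. That site has weight

$$
k(\omega,\omega')=(\tau\beta)^{\frac{|\omega|+|\omega'|}2}\sum_{n(0)}e^{i\varphi n(0)}\,e^{\int_0^1[\mu n-\tau\gamma n(n-1)]dt}\prod_{\rm jumps}\sqrt{n_+}. \tag{14}
$$

The sum runs over closed nonnegative paths, and $n_+$ is the larger occupation at a jump. The kernel vanishes unless $W(\omega)=W(\omega')$, in which case every sufficiently large $n(0)$ contributes. If $\mathcal K$ is the corresponding operator on $L^2(d\omega)$, then $\Xi=\operatorname{Tr}(e^{i\Phi W}\mathcal K^L)$.

The operator $\mathcal K$ is Hilbert–Schmidt. Squaring (14) produces two copies of the site with identical jumps, and resumming gives

$$
\iint|k|^2\le\operatorname{Tr}e^{-H_2},
$$

$$
H_2=\sum_{i=1,2}\big[\gamma\operatorname{Re}\tau\;n_i(n_i-1)-\operatorname{Re}\mu\;n_i\big]-2|\tau|\beta\,(a_1^\dagger a_2^\dagger+a_1a_2). \tag{15}
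$$

For $\operatorname{Re}\tau>0$ we have $H_2\ge c(n_1+n_2)^2-C$, so the trace is finite. The pair term is of first order in $n_1+n_2$ and changes it by two. By induction, every power of $n_1+n_2$ is thus bounded relative to a power of $H_2$, and the trace remains finite with polynomial insertions.

Consequently $\mathcal K$ is analytic in $\tau,\mu$ and smooth in real $\varphi$, in Hilbert–Schmidt norm. The same holds when a monomial in $a,a^\dagger$ is inserted at time zero. A number-conserving monomial $A$ on $l$ consecutive sites replaces $\mathcal K^l$ by a product $\mathcal K_A$ of such operators, which commutes with $W$. It also produces a constant phase $1+O(1/L)$, which does not affect what follows.

Take first $\tau,\mu$ real and $\varphi=0$. Each block of fixed $W$ has a strictly positive kernel. By Jentzsch's theorem [17], its spectral radius $r_W$ is a simple eigenvalue with strictly positive left and right eigenfunctions, and all its other eigenvalues have smaller modulus. Put $e^{p}=\max_Wr_W$. Then $p=\lim L^{-1}\log\Xi$ at $\Phi=0$, and it is finite and convex in $\beta$.

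To see that $W=0$ dominates we use an imaginary flux, in the spirit of [18]. At $\theta=-ih$ the block $W$ acquires a weight $e^{hLW}$, and the Hermitian part of $H$ has hopping $\beta\cosh h$. The matrix inequality $|\operatorname{Tr}e^X|\le\operatorname{Tr}e^{(X+X^\dagger)/2}$, applied at each particle number, gives

$$
\log r_W+hW\le p(\beta\cosh h)\le p(\beta)+Ch^2
$$

for small $h$. Choosing $h$ with the sign of $W$, we get $r_W\le e^{p-c}$ for all $W\ne0$.

For $0<|\varphi|\le\pi$, consecutive values of $n(0)$ make $|k|$ strictly smaller than at $\varphi=0$. Pairing an eigenvalue equation with the positive left eigenfunction then shows that the spectral radius is below $e^p$.

These spectral separations survive small perturbations. For $(\tau,\mu)$ in a complex neighbourhood of a real point and $|\varphi|\le\varphi_0$, we therefore have

$$
\mathcal K^j=e^{jp(\tau,\mu+i\varphi)}\big[\Pi+O(e^{-cj})\big], \tag{16}
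$$

in trace norm for $j\ge2$. Here $p$ is analytic, and $\Pi$ is a rank-one projection in the block $W=0$. The eigenvalue depends only on $\mu+i\varphi$ because every $\operatorname{Tr}\mathcal K^L$ does. For $\varphi_0\le|\varphi|\le\pi$ the norm of $\mathcal K^j$ is $O(e^{j[\operatorname{Re}p(\tau,\mu)-c]})$.

We also need $\partial_\mu^2p>0$ at real points. At $\Phi=0$ the expansion defines a probability measure. Conditional on the histories, the occupations $n_j(0)$ are independent, with strictly positive variances $v_j$. Hence $\operatorname{Var}\hat N\ge L\,\mathbb E\min(1,v_1)$. By (16) the last expectation has a positive limit, while $L^{-1}\operatorname{Var}\hat N\to\partial_\mu^2p$.

Keeping only terms without hops gives $p\ge\mu n-\tau\gamma n(n-1)$ for every integer $n\ge0$. As $p$ is increasing and convex in $\mu$, it follows that $\partial_\mu p$ ranges over $(0,\infty)$. We may thus choose $\mu$, analytically in $\tau$, so that $\partial_\mu p=N/L$.

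The canonical state is obtained by integrating over $\varphi$ against $e^{-i\varphi N}$. Up to exponentially small errors, this is an average over $|\varphi|\le\varphi_0$ with weight

$$
\mathcal W(\varphi)=\exp\big\{L[p(\tau,\mu+i\varphi)-p(\tau,\mu)]-i\varphi N\big\}. \tag{17}
$$

Laplace's method gives $|\mathcal W|\le e^{-cL\varphi^2}$ and $|\int\mathcal W|\ge cL^{-1/2}$.

By (16), inserting $A$ multiplies the integrand by $\mathsf a(\varphi)+O(e^{-cL})$, where $\mathsf a=e^{-lp}\operatorname{Tr}(\Pi\mathcal K_A)$. Inserting $A$ and $B_x$ with disjoint supports multiplies it by $\mathsf a(\varphi)\mathsf b(\varphi)+O(e^{-c|x|})$, with $\mathsf b$ defined likewise. Since $\mathsf a(\varphi)-\mathsf a(0)$ and $\mathsf b(\varphi)-\mathsf b(0)$ are $O(|\varphi|)$, their covariance under (17) is $O(1/L)$.

This proves (12), because for overlapping supports $AB_x$ is itself a local polynomial. It also gives $\langle A\rangle=\mathsf a(0)+O(L^{-1/2})$ uniformly in a complex neighbourhood of $\tau$. The analyticity of the limit and the convergence of the derivative follow.

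Finally, $\psi(\tau)=\lim L^{-1}\log Z_N=p-\mu\rho$ is analytic for $\tau>0$. The ratio $\psi(\tau)/\tau$ is nonincreasing, since $Z_N^{1/\tau}$ is an $\ell^\tau$ norm. Jensen's inequality gives

$$
\log Z_N\ge\log D-\tau D^{-1}\operatorname{Tr}H\ge\log D-C\tau L , \tag{18}
$$

so $\psi/\tau$ diverges as $\tau\to0$. Being analytic, it is strictly decreasing. Therefore $\psi(2\tau)<2\psi(\tau)$, which is (13).

We can now prove (II). Subtract from $A$ and $B$ their averages. By (I) with $k=1,2$,

$$
\overline\Gamma=\sum_ap_aA_{aa}B_{aa},\qquad
(\kappa_{AB}^{\rm osc})^2=\sum_{a\ne b}p_a^2|A_{ab}|^2|B_{ba}|^2 . \tag{19}
$$

As in [2], the second sum is at most $\|A\|^2\|B\|^2\sum_ap_a^2$. The norms grow polynomially in $N$, so (13) makes this exponentially small.

For the first sum we use the translation average of [8,19]. Put $A_q=L^{-1}\sum_x\zeta^{qx}A_x$. Between states of definite momentum, the matrix element of $A$ equals that of $A_q$, with $q$ fixed by the momentum transfer. From (12),

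$$
\langle A_q^\dagger A_q\rangle\le C/L\quad\text{for every }q. \tag{20}
$$

Taking $q=0$ gives $\sum_ap_aA_{aa}^2\le C/L$, and likewise for $B$. The Cauchy–Schwarz inequality yields (3).

For the lower bound, the same inequality gives Mazur's bound [20],

$$
\kappa_{AA}\ge\sum_ap_aA_{aa}^2\ge\frac{(\partial_\tau\langle A\rangle)^2}{\operatorname{Var}H}, \tag{21}
$$

and $\operatorname{Var}H\le CL$ by (12). Hence $\kappa_{AA}\ge c/L$ wherever the limit of $\langle A\rangle$ has nonzero derivative. By analyticity, this is everywhere outside a discrete set unless that limit is constant.

For the bond operator (now without the subtraction) the limit is strictly positive, because the kernels are. It also vanishes as $\tau\to0$. Indeed, the Peierls–Bogoliubov inequality, (18) and $H\ge-2\beta N$ give, for small $\eta>0$,

$$
\eta L\langle A\rangle\le C\tau L+\log\big(D^{-1}\operatorname{Tr}e^{\eta\sum_xA_x}\big).
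$$

With $y=\rho/(1+\rho)$, the last trace is at most

$$
y^{-N}\prod_k\big(1-ye^{2\eta\cos(2\pi k/L)}\big)^{-1}=De^{O(\eta^2L)+o(L)}.
$$

Taking $\eta=\sqrt\tau$ shows that the limit is $O(\sqrt\tau)$. It is therefore not constant.

At $\gamma=0$ the bond operator has coefficients of modulus $|\zeta^k+\zeta^{-l}|/L$ in the basis $b_k^\dagger b_l$. So $\Gamma$ contains fewer than $L^2$ nonzero frequencies, all with nonnegative weights. For each $l$ we have $\sum_k|\zeta^k+\zeta^{-l}|^2=2L$, and at most two values of $k$ give zero frequency. The total weight at nonzero frequencies is thus at least $N(2L-8)/L^2$. By Cauchy–Schwarz, $\kappa_{AA}^{\rm osc}\ge N(2L-8)/L^3$. This completes the proof of (II).

At zero temperature, simplicity of the spectrum gives $\kappa_{AB}^2=\sum_{b\ne0}|A_{0b}|^2|B_{b0}|^2$. For the appropriate $q$,

$$
(E_b-E_0)\,|A_{b0}|^2\le\big\langle[A_q^\dagger,[H,A_q]]\big\rangle\le C/L . \tag{22}
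$$

To obtain the last bound, note that for quadratic $A$ the double commutator is $L^{-2}$ times a sum of $O(L)$ local terms of degree at most four. Their averages are bounded, because $E_0\le D^{-1}\operatorname{Tr}H\le CL$ implies $\langle (a_j^\dagger a_j)^2\rangle\le C$. The same estimate bounds $\sum_b|B_{b0}|^2$, and (4) follows. At any coupling, (22) also shows that frequencies above $\delta$ contribute at most $C/(L\delta)$ to $\kappa^2_{AB}$.

For the Mott regime we use Theorem 1 of Yarotsky [21]. It concerns a translation-invariant sum of diagonal local terms, each with a unique product ground state and gap at least one. If the local perturbations have sufficiently small relative and additive form bounds, the periodic system has a unique ground state and a gap uniform in the volume. The gap estimate depends only on those bounds and the range.

For $N=\rho L$ with integer $\rho$, the operator $2H/\gamma$ equals, up to a constant, the sum of the terms

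$$
h_j=(a_j^\dagger a_j-\rho)^2+(a_{j+1}^\dagger a_{j+1}-\rho)^2
$$

and of hopping terms bounded as forms by $(2\beta/\gamma)(h_j+2\rho)$. We apply the theorem to this sum on the full Fock space, for small $\beta/\gamma$. By continuity in $\beta$ its ground state has $\rho L$ particles. Hence $E_1-E_0\ge c$, which completes (III).

The flux used in [1], $\Phi/2\pi=0.3$, is not generic in our sense, but a weaker bound covers it. Let $\Phi/2\pi$ be rational with $\Phi\notin\frac\pi2\mathbb Z$. The root of unity $e^{2i\theta}$ is then outside $\mathbb Q(\zeta)$, since its order does not divide $2L$. By (6), the difference $\varepsilon_n-\varepsilon_{n'}$ determines $n-n'$.

The levels are real-analytic in $\gamma$. Outside a countable set of couplings, two level differences can therefore coincide only if they coincide at $\gamma=0$. So the spectrum is simple, which suffices for (III), and each frequency corresponds to a single momentum transfer. At $T>0$, (20) bounds each Fourier coefficient of $\Gamma$ by $C/L$, while their absolute sum is at most $\langle A^2\rangle^{1/2}\langle B^2\rangle^{1/2}$. Thus $\kappa_{AB}=O(L^{-1/2})$ along the primes for these fluxes as well.

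We conclude that the vanishing of the indicator inferred in [1] holds at every positive temperature, along prime sizes and for almost all parameters. The interaction reduces the oscillations from a power of $L$ to an exponential. What survives is a constant of order $1/L$, forced by energy conservation.

Three questions are left open. Our spectral argument does not cover composite $L$, and it treats small primes only through the weaker bound just given. At zero temperature we have not proved $\kappa\to0$ in the gapless regime, where the simulations of [1] at $\gamma\simeq\beta$ are expected to lie. Finally, the indicator takes the time average before the thermodynamic limit. The exchange of these limits, assumed in [1] and needed for mixing of the infinite system, is not established here.

---

[1] G. Jona-Lasinio and C. Presilla, Phys. Rev. Lett. **77**, 4322 (1996); cond-mat/9601056.

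[2] Á. M. Alhambra, J. Riddell and L. P. García-Pintos, Phys. Rev. Lett. **124**, 110605 (2020).

[3] P. Reimann, Phys. Rev. Lett. **101**, 190403 (2008); N. Linden, S. Popescu, A. J. Short and A. Winter, Phys. Rev. E **79**, 061103 (2009).

[4] Y. Huang and A. W. Harrow, arXiv:1907.13392.

[5] S. Pilatowsky-Cameo and S. Choi, arXiv:2409.07516.

[6] Y. Huang, *Extensive entropy from unitary evolution*, preprint (2021).

[7] W. Lee, S. Pilatowsky-Cameo and S. Choi, arXiv:2609.26885.

[8] J. P. Keating, N. Linden and H. J. Wells, Commun. Math. Phys. **338**, 81 (2015).

[9] N. Shiraishi and H. Tasaki, J. Stat. Phys. **191**, 82 (2024).

[10] N. Shiraishi, arXiv:2612.33816.

[11] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[12] D. Ueltschi, cond-mat/9810320; X.-H. Tong, T. Kuwahara and Z. Gong, arXiv:2411.10759.

[13] C. M. Bender and T. T. Wu, Phys. Rev. **184**, 1231 (1969); see also A. Eremenko and A. Gabrielov, Commun. Math. Phys. **287**, 431 (2009).

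[14] V. E. Zakharov and E. I. Schulman, Physica D **29**, 283 (1988); A. Lamacraft, arXiv:1211.4110.

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II.

[16] M. Suzuki, Phys. Rev. B **31**, 2957 (1985).

[17] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974), Sec. V.6.

[18] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[19] G. Biroli, C. Kollath and A. M. Läuchli, Phys. Rev. Lett. **105**, 250401 (2010).

[20] P. Mazur, Physica **43**, 533 (1969).

[21] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006); math-ph/0412040.
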